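\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}

\begin{document}

\begin{center}{\bf\large All meromorphic solutions of the non-integrable variable coefficient Kadomtsev-Petviashvili equation, and the range of the bilinear neural network method}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 4mm

{\bf Abstract:} The Kadomtsev-Petviashvili (KP) equation with three independent time-dependent coefficients is studied. For every choice of analytic coefficients that fails the Painlev\'e test, all solutions that are meromorphic in the space variables and locally in time are determined. Each is either a polynomial of degree at most two in $x$, or a solution of the Korteweg-de Vries (KdV) equation carried on parallel parabolas or lines. Thus a single meromorphic solution of any other kind forces the equation to be integrable. The classification extends to variable coefficient bilinear neural networks of any width and depth, with arbitrary entire activation functions, smooth weights and smooth coefficients. In particular, such a network can give a bounded solution with an isolated peak only if the equation is a transform of the constant coefficient KP equation. Explicit $N$-soliton solutions on a polynomial background, which need no relation between the coefficients, are also given.
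\vskip 2mm
{\bf Keywords:} variable coefficient KP equation, bilinear neural network method, meromorphic solutions, Painlev\'e test, interaction solutions.
\vskip 2mm
{\bf 2020 Mathematics Subject Classification: 35Q53, 35Q51, 37K10, 32A20}
\vskip 4mm

\noindent{\bf 1. Introduction}\\

Exact solutions of nonlinear partial differential equations are often found by substituting a trial function and solving for its parameters. In the bilinear neural network method of Zhang and Bilige \cite{ZB}, the trial function is the output of a neural network. Liu and Zhu \cite{LZ} let the thresholds depend on time, which gives the variable coefficient bilinear neural network method (vcBNNM). Such a calculation treats one network at a time, and it does not show what a larger network could achieve. We answer this question for the equation to which the vcBNNM was first applied.

That equation is the variable coefficient KP equation
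\begin{equation}\label{kp}
\alpha u_x^2+\alpha uu_{xx}+\beta u_{xxxx}-\gamma u_{yy}+u_{xt}=0,
\end{equation}
considered at times when $\alpha(t),\beta(t),\gamma(t)$ do not vanish. Liu and Zhu \cite{LZ} obtained three families of solutions from ``3-2-2-1'' and ``3-3-2-1'' models. All three require both $\alpha/\beta$ and $\gamma/\beta$ to be constant; see Eqs. (2), (7), (9) and (12) there. Wang et al. \cite{Wa} constructed multi-lump and lump-soliton solutions of an integrable variable coefficient KP equation. The coefficients for which equations of this type pass the Painlev\'e test \cite{WTC} and can be mapped to the KP equation are known from Clarkson \cite{Cl} and G\"ung\"or and Winternitz \cite{GW}; see also \cite[Section 3.3]{GO}. For the other coefficients, the closest work is \cite{GW}. It uses symmetries to reduce the equation to equations of KdV type, and obtains the KdV equation itself for a subclass of non-integrable equations.

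These results do not decide which exact solutions exist in the non-integrable case. Failure of the Painlev\'e test does not exclude special meromorphic solutions, and a trial function looks only for special solutions. For ordinary differential equations, Eremenko \cite{Er} showed how Laurent series and growth estimates can give a complete list of meromorphic solutions. His argument uses the uniqueness of the Laurent series at a pole, whereas the series for Eq. \eqref{kp} contains arbitrary functions. Our main work is to obtain a complete list for Eq. \eqref{kp} without any travelling wave or growth assumption. We know of no earlier classification of this kind for Eq. \eqref{kp}.

We impose no relation on the coefficients and set
\begin{equation}\label{tr}
\theta=\frac{6\beta}{\alpha},\quad s=\int\beta\,dt,\quad u=\theta\,v(x,y,s),\quad
\mu=\frac{\theta'}{\theta},\quad \rho=\frac{\gamma}{\beta},
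\end{equation}
where a prime means $d/ds$. Eq. \eqref{kp} becomes
\begin{equation}\label{v}
v_{xs}+\mu v_x+3(v^2)_{xx}+v_{xxxx}-\rho v_{yy}=0.
\end{equation}
The answer depends on the two functions
\begin{equation}\label{AB}
A=\rho'+4\mu\rho,\qquad B=\mu'+2\mu^2 .
\end{equation}
The known integrable case is $A\equiv B\equiv0$. It contains all the solutions of \cite{LZ}, for which $\mu=0$ and $\rho$ is constant.

Section 2 analyses the poles of a network solution. Section 3 proves the classification (Theorem \ref{T1}), extends it to smooth coefficients and weights (Theorem \ref{T2}), and gives its consequences and explicit solutions. Section 4 concludes.\\

\noindent{\bf 2. Pole analysis of the vcBNNM}\\

{\bf (I) The network.} A network with inputs $x,y$ is built from finitely many neurons
\[
\xi_j=\sum_i\omega_{i,j}F_i(\xi_i)+\omega_j ,
\]
and its output $\xi$ gives the trial function $v=2(\ln\xi)_{xx}$. We allow the whole vector $\omega$ of weights and thresholds to depend on time. If the activation functions $F_i$ are entire, as all those used in \cite{LZ} are, then
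\begin{equation}\label{net}
v=\frac{G(x,y,\omega(s))}{F(x,y,\omega(s))},\qquad F,G\ \text{entire},\quad F(\cdot,\cdot,\omega(s))\not\equiv0 .
\end{equation}
This form also covers $\tanh$, $\operatorname{sech}$ and sigmoid neurons whose input is entire and which are followed only by rational activations. We use nothing else about the network, and we do not assume that $\xi$ solves a bilinear equation.

We first treat analytic dependence on time. Let $\mu,\rho$ be holomorphic on a disc $\Delta$, with $\rho\ne0$. A {\it meromorphic solution} is a solution of Eq. \eqref{v} meromorphic on $\C^2\times\Delta$. To {\it shrink} $\Delta$ means to pass to a smaller disc, not necessarily concentric. We use the basic properties of analytic sets \cite{Ch}, and the fact that holomorphic functions extend across analytic sets of codimension two.\\

{\bf (II) Expansion at a pole.} For a function $\psi(y,s)$ put
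\begin{equation}\label{not}
z=x-\psi,\quad c=\frac{\psi_s+\rho\psi_y^2}{6},\quad m=\mu+\rho\psi_{yy},\quad L=\partial_s+2\rho\psi_y\partial_y .
\end{equation}
Substituting $v=c+W(z,y,s)$ into Eq. \eqref{v}, we get
\begin{equation}\label{W}
W_{zzzz}+3(W^2)_{zz}+(L+m)W_z-\rho W_{yy}=\rho c_{yy},
\end{equation}
where $y$- and $s$-derivatives are taken at fixed $z$. Since $6c_{yy}=L\psi_{yy}+2\rho\psi_{yy}^2$ and $Lm=\mu'+\rho'\psi_{yy}+\rho L\psi_{yy}$, we also have
\begin{equation}\label{id}
Lm+2m^2-6\rho c_{yy}=A\psi_{yy}+B .
\end{equation}
The next lemma is the usual Painlev\'e calculation \cite{WTC,Cl}, read as a condition on the pole rather than on the coefficients.

\begin{lemma}\label{L1}
Suppose that near some point the polar set of a meromorphic solution is a holomorphic graph $x=\psi(y,s)$. Then
\begin{equation}\label{lau}
v=-\frac{2}{z^2}+c+\frac m6z+O(z^2),\qquad A\psi_{yy}+B=0 .
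\end{equation}
\end{lemma}

\begin{proof}
Write $W=\sum_{n\ge-d}W_n(y,s)z^n$ with $d\ge1$ and $W_{-d}\not\equiv0$. The first two terms of Eq. \eqref{W} have poles of orders $d+4$ and $2d+2$, and the others have order at most $d+1$. So $d=2$, and $120W_{-2}+60W_{-2}^2=0$ gives $W_{-2}=-2$. For $n\ge-1$ the coefficient of $z^{n-4}$ gives
\begin{multline*}
(n-2)(n-3)\Big[(n+3)(n-4)W_n+3\sum_{\substack{i+j=n-2\\ i,j\ge-1}}W_iW_j\Big]\\
+(n-3)(L+m)W_{n-3}-\rho\,\partial_y^2W_{n-4}=\rho c_{yy}\,\delta_{n,4}.
\end{multline*}
The cases $n=-1,0,1$ yield $W_{-1}=W_0=0$ and $W_1=m/6$. The case $n=4$ yields $6W_1^2+(L+m)W_1=\rho c_{yy}$. By Eq. \eqref{id}, this is $A\psi_{yy}+B=0$.
\end{proof}

{\bf (III) Normal form.} A parabolic pole can be straightened by a point transformation of the kind used in \cite{GW}.

\begin{lemma}\label{L2}
Let $\psi=\frac12\kappa(s)y^2+a(s)y+b(s)$ with $A\kappa+B=0$, so that $m=\mu+\rho\kappa$. Choose $k\ne0$, $l\ne0$, $l_0$ and $T$ with
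\begin{equation}\label{k}
k'=-mk,\qquad T'=k^3,\qquad l'=-2\rho\kappa l,\qquad l_0'=-2\rho al .
\end{equation}
Then
\begin{equation}\label{sub}
v=c+\frac m6z+k^2U(X,Y,T),\qquad X=kz,\quad Y=ly+l_0,
\end{equation}
solves Eq. \eqref{v} if and only if
\begin{equation}\label{N}
U_{XT}+3(U^2)_{XX}+U_{XXXX}-\sigma U_{YY}=0,\qquad \sigma=\rho l^2k^{-4}.
\end{equation}
Moreover $\sigma'/\sigma=A/\rho$.
\end{lemma}

\begin{proof}
We have $LX=-mX$, $LY=0$ and $LT=k^3$. Hence, for $W=mz/6+k^2U$,
\begin{align*}
(L+m)W_z&=\tfrac16(m'+m^2)-mk^3(2U_X+XU_{XX})+k^6U_{XT},\\
3(W^2)_{zz}&=\tfrac16m^2+mk^3(2U_X+XU_{XX})+3k^6(U^2)_{XX},\\
W_{zzzz}-\rho W_{yy}&=k^6(U_{XXXX}-\sigma U_{YY}).
\end{align*}
By Eq. \eqref{id}, $\rho c_{yy}=(m'+2m^2)/6$. So Eq. \eqref{W} is $k^6$ times Eq. \eqref{N}. Finally, $\sigma'/\sigma=\rho'/\rho-4\rho\kappa+4m=A/\rho$.
\end{proof}

This calculation remains valid when the dependence on $s$ is only smooth.\\

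{\bf (IV) Pole lines cannot cross.} Let $\mathcal P$ be the polar set of a meromorphic solution. Shrink $\Delta$ so that $\mathcal P$ contains no plane $s=\text{const}$. Call an irreducible component of $\mathcal P$ {\it horizontal} if it is invariant under translations of $x$, and {\it transversal} otherwise. Let $f=0$ be a reduced local equation of $\mathcal P$. Let $Z$ consist of the indeterminacy points of $v$, the points where $f=f_x=f_y=0$, and the points of transversal components where $f_x=0$.

The analytic set $Z$ contains no component of $\mathcal P$, so $\dim Z\le1$. Since it has countably many irreducible components, it meets all but countably many planes $s=s_0$ in a discrete set. Near a point of $\mathcal P\setminus Z$, the set $\mathcal P$ is a graph $x=\psi(y,s)$ in the transversal case and a graph $y=e(s)$ in the horizontal case. Near such a point, $v$ is a negative power of $f$ times a holomorphic function without zeros.

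The proof below examines the pole conditions at an intersection, as is done for locus configurations in \cite{CFV}. The sums that occur are of the type studied in \cite{AMM}.

\begin{lemma}\label{L3}
Let $\mu=0$ and $\rho'\not\equiv0$, and let $\mathcal P$ contain the plane $x=0$. Then every graph $x=\psi(y,s)$ as in Lemma \ref{L1} has $\psi_y\equiv0$.
\end{lemma}

\begin{proof}
Here $A=\rho'$ and $B=0$, so every such graph has the form $\psi=a(s)y+b(s)$, with $m=0$ and $c$ affine in $y$. Suppose that $a\not\equiv0$ for one of them. Choose $s_0$ such that $a(s_0)\ne0$ and $Z\cap\{s=s_0\}$ is discrete, and put $v^0=v(\cdot,\cdot,s_0)$.

Each irreducible component of the curve $\mathcal P\cap\{s=s_0\}$ has a point outside $Z$, near which it is a piece of a line. This curve is therefore a locally finite union of complete lines. Two of them, $x=0$ and $x=a(s_0)y+b(s_0)$, meet in $\C^2$. Move their intersection to the origin. The lines through the origin are $x=a_jy$ for $j=1,\dots,n$, with distinct $a_j$ and $n\ge2$, and possibly $y=0$.

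By Eq. \eqref{lau} and the identity theorem, the function $v^0+2(x-a_jy)^{-2}$ has no pole along the $j$th line. Its restriction to that line is affine in $y$, and the restriction of its $x$-derivative is zero. So near the origin
\[
v^0=-2\sum_{j=1}^n\frac1{(x-a_jy)^2}+\frac{g(x,y)}{y^d},
\]
where $g$ is holomorphic and $d\ge2$ is taken as small as possible. For each $j$ the two restrictions give
\begin{align}
-\frac2{y^2}\sum_{i\ne j}\frac1{(a_j-a_i)^2}+\frac{g(a_jy,y)}{y^d}&=O(1),\label{c1}\\
\frac4{y^3}\sum_{i\ne j}\frac1{(a_j-a_i)^3}+\frac{g_x(a_jy,y)}{y^d}&=0.\label{c2}
\end{align}

Suppose that $d>2$. Then $g(x,0)\not\equiv0$, while Eq. \eqref{c1} gives $g(0,0)=0$. Near a point $(x_0,0,s_0)\notin Z$ with $x_0$ small, we have $v=(y-e(s))^{-d}\tilde g$, where $\tilde g$ is holomorphic and $\tilde g(x,0,s_0)=g(x,0)$. The linear terms of Eq. \eqref{v} have poles of order at most $d+2<2d$ there. Hence $(g(x,0)^2)_{xx}=0$. An affine function with a double zero vanishes, so $g(x,0)\equiv0$, a contradiction.

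Thus $d=2$. With $g_0=g(0,0)$, Eqs. \eqref{c1} and \eqref{c2} give
\[
2\sum_{i\ne j}(a_j-a_i)^{-2}=g_0,\qquad \sum_{i\ne j}(a_j-a_i)^{-3}=0 .
\]
This says that $Q(w)=g_0-2\sum_j(w-a_j)^{-2}$ equals $-2(w-a_j)^{-2}+O((w-a_j)^2)$ at each $a_j$. The rational function $Q_{ww}+3Q^2$ then has no poles and is bounded at infinity, so it is constant. Its coefficient of $w^{-2}$ at infinity is $-12ng_0$, so $g_0=0$. Its coefficient of $w^{-4}$ is then $12n(n-1)$, which is not zero. This contradiction proves the lemma.
\end{proof}

{\bf (V) Growth.} Write Eq. \eqref{v} as
\[
3(v^2)_{xx}=\mathcal Dv,\qquad \mathcal D=\rho\partial_y^2-\partial_x\partial_s-\mu\partial_x-\partial_x^4 .
\]
The next lemma plays the role of Clunie's lemma \cite{Cu} for ordinary differential equations. Its proof needs only Cauchy's estimates.

\begin{lemma}\label{L4}
Let $\Omega\subset\C\times\Delta$ be a bidisc in the variables $(y,s)$. Let $V,H$ be holomorphic on $\C\times\Omega$ and satisfy
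\begin{equation}\label{gr}
H_{xx}=\mathcal DV,\qquad |V|^3\le(|V|+|V_y|)(|H|+|H_y|).
\end{equation}
Then $V$ and $H$ are polynomials in $x$.
\end{lemma}

\begin{proof}
After a translation, $\Omega$ contains $\{|y|,|s|\le\delta\}$ for some $0<\delta\le1$. For $R\ge2$ put
\[
K_R=\{|x|\le R,\ |y|,|s|\le\delta(1-1/R)\},\qquad M(R)=\max\big(1,\max_{K_R}|V|\big).
\]
Let $0<h\le1$ and $\varepsilon=\delta h/(2R^2)$. Constants $C$ below do not depend on $R$ or $h$. The polydisc of radius $\varepsilon$ about any point of $K_R$ lies in $K_{R+h}$. So on $K_R$,
\[
|V|+|V_y|\le C\varepsilon^{-1}M(R+h),\qquad |H_{xx}|+|H_{xxy}|\le C\varepsilon^{-5}M(R+h).
\]
The functions $H,H_x,H_y,H_{xy}$ are bounded on $\{x=0,\ |y|,|s|\le\delta\}$. Two integrations in $x$ give $|H|+|H_y|\le CR^2\varepsilon^{-5}M(R+h)$ on $K_R$. Therefore
\[
M(R)^3\le CR^{14}h^{-6}M(R+h)^2 .
\]
Apply this at $R_n=R+1-2^{-n}$ with $h=2^{-n-1}$:
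\[
\ln M(R_n)\le\tfrac13\ln\big[C(R+1)^{14}2^{6n+6}\big]+\tfrac23\ln M(R_{n+1}).
\]
Since $M(R_n)\le M(R+1)<\infty$, we may iterate and let $n\to\infty$. Using $\sum_{n\ge0}\frac13(\frac23)^n=1$ and $\sum n(\frac23)^n<\infty$, we obtain $M(R)\le C(R+1)^{14}$. By Liouville's theorem, $\partial_x^{15}V=0$ for $|y|,|s|<\delta/2$, and hence on $\C\times\Omega$. Then $H_{xx}=\mathcal DV$ is also a polynomial in $x$.
\end{proof}

We also need a degree bound. Suppose that a solution $v$ is rational in $x$ and has degree $d\ge3$ at infinity. Then $(v^2)_{xx}$ has degree $2d-2>d$, while $\mathcal Dv$ has degree at most $d$. This is impossible, so
\begin{equation}\label{deg}
\text{a solution rational in $x$ has degree at most $2$ at $x=\infty$.}
\end{equation}
\vskip 2mm

\noindent{\bf 3. Application}\\

We now apply steps (II)--(V). Two families of solutions occur. The first is
\begin{equation}\label{Fa}
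v=p(y,s)x^2+q(y,s)x+r(y,s).
\end{equation}
Comparing powers of $x$, it solves Eq. \eqref{v} exactly when
\begin{equation}\label{ode}
\begin{gathered}
\rho p_{yy}=36p^2,\qquad \rho q_{yy}=36pq+2(p_s+\mu p),\\
\rho r_{yy}=12pr+6q^2+q_s+\mu q .
\end{gathered}
\end{equation}
The second is defined where $A\ne0$. Take arbitrary functions $a(s),b(s)$ and put
\[
\kappa=-\frac BA,\quad \psi=\frac\kappa2y^2+ay+b,\quad m=\mu+\rho\kappa,\quad k=e^{-\int m\,ds},\quad T=\int k^3ds .
\]
By Lemma \ref{L2},
\begin{equation}\label{Fb}
v=\frac{\psi_s+\rho\psi_y^2}{6}+\frac m6(x-\psi)+k^2U\big(k(x-\psi),T\big)
\end{equation}
solves Eq. \eqref{v} for every solution $U(X,T)$ of the KdV equation
\begin{equation}\label{kdv}
U_T+6UU_X+U_{XXX}=0 .
\end{equation}

\begin{theorem}\label{T1}
Let $v$ be a meromorphic solution of Eq. \eqref{v}.

{\rm (i)} If $A\not\equiv0$, then either $v$ has the form \eqref{Fa}, or, after shrinking $\Delta$, it has the form \eqref{Fb} with a meromorphic solution $U$ of Eq. \eqref{kdv}.

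{\rm (ii)} If $A\equiv0$ and $B\not\equiv0$, then $v$ has the form \eqref{Fa}.

{\rm (iii)} If $A\equiv B\equiv0$, then $v=U\big(x+\mu y^2/(2\rho),\theta^2y,s\big)$, where $U$ solves the KP equation \eqref{N} with the constant $\sigma=\rho\theta^4$.
\end{theorem}

Part (iii) is the known integrable case and is included for completeness.

\begin{proof}
For (iii), apply Lemma \ref{L2} with $\kappa=-\mu/\rho$ and $a=b=0$. Then $m=0$, and we may take $k=1$, $l=\theta^2$, $l_0=0$, $T=s$. The function $c$ is a multiple of $y^2$, and Eq. \eqref{id} gives $c_{yy}=0$, so $c=0$. From now on, $A$ and $B$ do not both vanish identically.

{\it Step 1: no transversal poles.} Suppose that every component of $\mathcal P$ is horizontal. Then $v$ is holomorphic on $\C\times\Omega$ for some bidisc $\Omega$. Lemma \ref{L4} with $V=v$ and $H=3v^2$, together with \eqref{deg}, gives $v_{xxx}=0$ there, and hence everywhere. So $v$ has the form \eqref{Fa}.

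{\it Step 2: normalization.} Otherwise Lemma \ref{L1} applies at some point, and $A\psi_{yy}+B=0$. This is impossible in case (ii), which is therefore proved. In case (i), after shrinking $\Delta$, we have $\psi=\frac12\kappa y^2+ay+b$ with $\kappa=-B/A$ and holomorphic $\kappa,a,b$. We may also assume that $s\mapsto T$ is invertible. Lemma \ref{L2} turns $v$ into a meromorphic solution $U(X,Y,T)$ of Eq. \eqref{N}, with $\sigma_T\not\equiv0$ and a pole along $X=0$.

Eq. \eqref{N} is Eq. \eqref{v} with $(\mu,\rho)=(0,\sigma)$, so Section 2 applies to $U$. By Lemmas \ref{L3} and \ref{L1}, near each point outside $Z$ of a transversal component,
\begin{equation}\label{par}
U=-\frac2{(X-\chi(T))^2}+\frac{\chi_T}6+O\big((X-\chi(T))^2\big)
\end{equation}
for some function $\chi$ of $T$ alone.

{\it Step 3: $U_Y$ is a polynomial in $X$.} Put $V=U_Y$ and $H=6UU_Y$. By Eq. \eqref{par}, $V$ vanishes to second order at these poles, so neither $V$ nor $H$ is singular there. Choose a bidisc $\Omega$ such that $\C\times\Omega$ misses the horizontal components. On $\C\times\Omega$ the functions $V,H$ are holomorphic outside $Z$, and hence everywhere. Differentiating Eq. \eqref{N} in $Y$ gives $H_{XX}=\mathcal DV$. Also $H_Y=6V^2+6UV_Y$, so
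\[
6V^3=VH_Y-HV_Y .
\]
Thus \eqref{gr} holds, and Lemma \ref{L4} shows that $V$ and $H$ are polynomials in $X$.

{\it Step 4: $U_Y=0$.} Suppose that $V\not\equiv0$. Then $U=H/(6V)$ is rational in $X$. By \eqref{deg}, $U$ and hence $V$ have degree at most two. Since $V$ has a double zero at $X=0$, we have $V=V_2(Y,T)X^2$. Where $V_2\ne0$, the only pole of $U=H/(6V)$ is $X=0$. Eq. \eqref{par} with $\chi=0$ now gives
\[
U=-2X^{-2}+P(Y,T)X^2 .
\]
Substituting this into Eq. \eqref{N}, we get
\[
P_T=0,\qquad \sigma P_{YY}=36P^2 .
\]
Differentiating the second equation in $T$ gives $\sigma_TP_{YY}=0$. So $P_{YY}=0$, and then $P=0$. This contradicts $V\not\equiv0$.

{\it Step 5: reduction to KdV.} Since $U_Y=0$, Eq. \eqref{N} gives $U_T+6UU_X+U_{XXX}=\phi(T)$, where $\phi$ is holomorphic after shrinking. Choose $e(T)$ with $e_{TT}=6\phi$. Then $\hat U(X,T)=U(X+e,T)-e_T/6$ solves Eq. \eqref{kdv}. Because $(e/k)'=k^2e_T+me/k$, replacing $(U,b)$ by $(\hat U,b+e/k)$ does not change the right side of Eq. \eqref{Fb}. This proves (i).
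\end{proof}

The family \eqref{Fa} can be made more explicit. For constant coefficients, solutions of this form appear for example in \cite{JPS}. If $p=0$, then Eq. \eqref{ode} says that $q$ is affine in $y$, and two integrations give $r$ as a polynomial in $y$ of degree at most four. The remaining solutions exist only for special coefficients.

\begin{proposition}\label{P1}
Put $\nu=\mu+\rho'/\rho$. A meromorphic solution \eqref{Fa} with $p\not\equiv0$ exists over some subdisc of $\Delta$ if and only if
\begin{equation}\label{nu}
3\nu'+3\mu\nu=\nu^2 .
\end{equation}
In that case these solutions are given, after shrinking $\Delta$, by
\[
p=\tfrac16\rho\,\wp\big(y-e(s);0,g_3(s)\big)
\]
with arbitrary holomorphic $e,g_3$, and by arbitrary solutions $q,r$ of the two linear equations in \eqref{ode}. Here $\wp(y;0,0)=y^{-2}$. In case {\rm (ii)} of Theorem \ref{T1} we always have $p=0$.
\end{proposition}

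\begin{proof}
The function $P=6p/\rho$ satisfies $P_{yy}=6P^2$. Hence $P_y^2=4P^3-g_3(s)$, which gives the stated form of $p$. At any pole $y=e(s)$, put $\eta=y-e(s)$. Then $P=\eta^{-2}+O(\eta^4)$, and the second equation in \eqref{ode} is
\[
q_{yy}-6Pq=\tfrac13(P_s+\nu P)=\tfrac23e'\eta^{-3}+\tfrac13\nu\eta^{-2}+O(\eta^3).
\]
The point $\eta=0$ is regular singular with exponents $-2$ and $3$. By the Frobenius method, every solution is meromorphic there, and
\[
q=q_{-2}(s)\eta^{-2}-\frac{e'}6\eta^{-1}-\frac\nu{18}+O(\eta^3).
\]
The third equation is $r_{yy}-2Pr=(6q^2+q_s+\mu q)/\rho$, with exponents $-1$ and $2$. Its solutions are free of logarithms exactly when the coefficients of $\eta^{-3}$ and $\eta^0$ in $6q^2+q_s+\mu q$ vanish. The first is $-2e'q_{-2}+2e'q_{-2}=0$. The second is $(\nu^2-3\nu'-3\mu\nu)/54$. So Eq. \eqref{nu} is necessary. If it holds, all solutions $q,r$ are meromorphic at every pole of $P$, and therefore continue meromorphically to the whole $y$-plane.

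Finally, if $A\equiv0$, then $\nu=-3\mu$ and Eq. \eqref{nu} reduces to $B\equiv0$.
\end{proof}

For example, the non-integrable equation with $\mu=0$ and $\rho=s^{-3}$ satisfies Eq. \eqref{nu}. It has the solution $v=x^2\wp(y;0,g_3)/(6s^3)+x/(6s)$ with constant $g_3$.

In the vcBNNM, the coefficients and thresholds need not be analytic. The next theorem shows that this freedom gives no further kinds of solutions.

\begin{theorem}\label{T2}
Let $\mu$ and $\rho\ne0$ be real and smooth on an open interval $I$, with $(A,B)\ne(0,0)$ at every point. Let $v$ be a solution of Eq. \eqref{v} of the form \eqref{net}, with smooth $\omega:I\to\C^n$. Then near each point of a dense open subset of $I$, either $v$ has the form \eqref{Fa}, or $A\ne0$ and $v$ has the form \eqref{Fb}. In the latter case $a,b$ are smooth, and $U$ is a solution of Eq. \eqref{kdv} that is meromorphic in $X$ and smooth in $T$.
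\end{theorem}

\begin{proof}
It is enough to find, in any open interval $J\subset I$, a subinterval on which the conclusion holds. If $v_{xxx}\equiv0$ over $J$, we are done. Otherwise shrink $J$ so that $v_{xxx}(\cdot,\cdot,s)\not\equiv0$ for each $s\in J$. We shall compare $v$ with solutions that are analytic in time.

Put $\zeta(s)=(s,\mu,\rho,\omega)\in\C^{n+3}$. Substitute Eq. \eqref{net} into Eq. \eqref{v} and clear denominators. For each $(x,y)\in\C^2$ this gives an inhomogeneous linear equation for $\zeta'$, with coefficients entire in $\zeta$. Add the equation $\zeta_1'=1$, and call the resulting system $(S)$.

Choose a locally closed complex submanifold $\mathcal M\subset\C^{n+3}$ of least dimension that contains the image of an open subinterval of $J$. Replace $J$ by that subinterval. We may take $\mathcal M$ to be one connected chart. Then a holomorphic function on $\mathcal M$ that vanishes on $\zeta(J)$ vanishes identically, and this stays true when $J$ is shrunk. Indeed, otherwise let $E_0$ be its zero set and let $E_{i+1}$ be the singular locus of $E_i$. For the largest $i$ with $\zeta(J)\subset E_i$, some subarc lies in $E_i\setminus E_{i+1}$. This contradicts the minimality of $\dim\mathcal M$.

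Regard $(S)$ as a system for a tangent vector to $\mathcal M$, and let $N$ be the largest rank of its coefficient matrix on $\mathcal M$. After shrinking $J$, some $N\times N$ minor has no zero on $\zeta(J)$. All minors of size $N+1$ of the augmented matrix vanish on $\zeta(J)$, because $\zeta'$ solves $(S)$. Hence they vanish on $\mathcal M$, and near $\zeta(J)$ the system is equivalent to $N$ of its equations.

Fix $s_0\in J$. Cramer's rule gives a holomorphic vector field near $\zeta(s_0)$ that solves $(S)$ and equals $\zeta'(s_0)$ at that point. Its integral curve gives holomorphic $\tilde\mu,\tilde\rho,\tilde\omega$ with the same values and first derivatives at $s_0$ as $\mu,\rho,\omega$. The corresponding function $\tilde v$ is a meromorphic solution for the coefficients $\tilde\mu,\tilde\rho$. It is not of the form \eqref{Fa}, and $(\tilde A,\tilde B)\ne(0,0)$ at $s_0$. By Theorem \ref{T1}, it has the form \eqref{Fb} over a subdisc.

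For a solution \eqref{Fb}, the function $\Phi=-v_{xy}/v_{xx}$ equals $\psi_y$, and
\begin{equation}\label{Phi}
\Phi_x=0,\qquad A\Phi_y+B=0,\qquad v_y+\Phi v_x=\tfrac16(\Phi_s+2\rho\Phi\Phi_y).
\end{equation}
By analytic continuation, these identities hold for $\tilde v$ at $s_0$. They involve only the values and first derivatives of $\mu,\rho,\omega$, so they hold for $v$ at $s_0$, and thus on all of $J$.

The second identity forces $A\ne0$ on $J$. So $\Phi=\kappa y+a(s)$, with $\kappa=-B/A$ and $a$ smooth. Apply Lemma \ref{L2} with $\psi=\frac12\kappa y^2+ay$. The third identity becomes $U_Y=0$, and Step 5 above completes the proof.
\end{proof}

We next draw the consequence for interaction solutions. Say that a real function on $\R^2$ has a {\it peak} if its value at some point is above its maximum, or below its minimum, on a circle around that point. Every strict local extremum is a peak, and every nonzero continuous profile that decays in all directions has one.

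\begin{corollary}\label{C1}
Let $\mu$ and $\rho\ne0$ be real and smooth on $I$. Let $v$ be a solution \eqref{net} with smooth $\omega$. Suppose that $v$ is real and continuous on $\R^2\times I$, and bounded on $\R^2$ for each $s$.

{\rm (i)} For all $s$ in a dense open subset of $\{(A,B)\ne(0,0)\}$, the profile $v(\cdot,\cdot,s)$ is constant along all $x$-translates of one parabola or line.

{\rm (ii)} If $v(\cdot,\cdot,s_0)$ has a peak, then $A=B=0$ near $s_0$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{T2}. In the form \eqref{Fa}, boundedness gives $p=q=0$. Then $r_{yy}=0$, so the profile is constant. In the form \eqref{Fb} with $v_{xxx}\not\equiv0$, the function $\Phi$ is real, and so $a$ is real. Along the curves $x=\frac12\kappa y^2+ay+\text{const}$, the solution differs by a constant from $c$, which is a polynomial in $y$. Boundedness gives $c_y=0$, and (i) follows.

A peak persists at nearby times, and a profile as in (i) has none. This gives (ii).
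\end{proof}

In the setting of \cite{LZ} we have $\theta=\Theta_0$ constant, so $\mu=B=0$ and $A=(\gamma/\beta)'$. Where $A\ne0$, Eq. \eqref{Fb} becomes
\begin{equation}\label{plane}
u=\Theta_0\Big[U(x-ay-b,s)+\tfrac16\big(a'y+b'+\rho a^2\big)\Big],
\end{equation}
which is a plane KdV wave on a linear background. It contains no lump and no oblique interaction. The relation $\beta=\text{const}\cdot\gamma$ found in \cite{LZ} is therefore not caused by the small size of the ``3-2-2-1'' and ``3-3-2-1'' models. No choice of layers, neurons or entire activation functions can produce such interactions without it.

Finally, we give explicit solutions for independent $\alpha,\beta,\gamma$, on any interval where $A\ne0$. Substituting Hirota's $N$-soliton solution \cite{Hi} of Eq. \eqref{kdv} into Eq. \eqref{Fb}, we obtain $u=2\theta(\ln\xi)_{xx}$ with
\begin{multline}\label{sol}
\xi=\sum_{S\subset\{1,\dots,N\}}\ \prod_{\substack{i,j\in S\\ i<j}}\Big(\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}\Big)^2\\
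\times\exp\Big[\frac{cz^2}4+\frac{mz^3}{72}+\sum_{j\in S}\big(\lambda_jkz-\lambda_j^3T+\delta_j\big)\Big].
\end{multline}
Here $z,c$ are given by Eq. \eqref{not}, the $\lambda_j>0$ are distinct constants, and the $\delta_j$ are real constants. This $\xi$ is the output of a network with polynomial activations followed by one exponential layer. For real $a,b$ it is positive, so $u$ is regular on the real plane. The polynomial background is in general unbounded. These solutions are symmetry reductions of the type considered in \cite{GW}, and the choice $\kappa=-B/A$ is what leads to the KdV equation without a relation between the coefficients.

For instance, take $\alpha=6e^{-2t}$ and $\beta=\gamma=1$. Then $\mu=2$, $\rho=1$ and $A=B=8$, so the equation is not integrable, and $\kappa=-1$, $m=1$. With $a=b=0$, every KdV solution $U$ gives
\[
u=e^{2t}\Big(\frac x6+\frac{y^2}4\Big)+U\Big(e^{-t}\big(x+\tfrac12y^2\big),\,-\tfrac13e^{-3t}\Big).
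\]
If $\gamma$ is changed to $e^{-8t}$, then $A=0$ and $B=8$. By Theorem \ref{T1} and Proposition \ref{P1}, every meromorphic solution is then affine in $x$ and polynomial in $y$.\\

\noindent{\bf 4. Conclusion}\\

The meromorphic solutions of Eq. \eqref{kp} are governed by the functions $A$ and $B$ in Eq. \eqref{AB}. Apart from the elementary family \eqref{Fa}, they are KdV solutions on parallel fronts when $A\not\equiv0$, and there are none when $A\equiv0$ and $B\not\equiv0$. When $A\equiv B\equiv0$, they are transforms of solutions of the constant coefficient KP equation. Compared with \cite{LZ}, where two networks are treated under two relations between the coefficients, this covers every network of the form \eqref{net} with independent coefficients, and it proves that the list is complete in the non-integrable case.

Meromorphy in both space variables is used in Lemma \ref{L3}, where pole lines are followed to a complex intersection. We make no claim about solutions that are meromorphic in $x$ but only local in $y$. Nor do we treat networks whose output has branch points or essential singularities, such as those with two successive $\tanh$ layers.\\

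\noindent{\bf Data Availability Statement}\\

The results are proved by hand, and no data or computer calculations were used.

\end{document}
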